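# Motivic cohomology of equicharacteristic schemes without trace methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, in full generality, of the main theorem of Elmanto and Morrow on the motivic cohomology of qcqs schemes over a field. We start from the classical theory on smooth varieties and from pro-cdh descent. The argument uses no cyclic or topological cyclic homology, no $\mathbb A^1$-invariant motivic cohomology of singular schemes, no resolution of singularities, and no presentation lemma.

## 1. Introduction

Let $\mathbb F$ be a prime field and let $K$ denote non-connective algebraic $K$-theory. The following is [EM, Theorem 1.1].

**Main Theorem.** *There are finitary Nisnevich sheaves $\mathbb Z(j)^{\rm mot}$, $j\ge0$, on qcqs $\mathbb F$-schemes, with values in $D(\mathbb Z)$, such that the following hold for every such scheme $X$.*

1. *$K(X)$ has a functorial, multiplicative, $\mathbb N$-indexed filtration whose graded pieces are, naturally and multiplicatively, $\mathbb Z(j)^{\rm mot}(X)[2j]$. It gives a multiplicative spectral sequence $E_2^{ij}=H^{i-j}_{\rm mot}(X,\mathbb Z(-j))\Rightarrow K_{-i-j}(X)$. If $X$ has finite valuative dimension, the filtration is complete and the spectral sequence converges.*
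2. *The spectral sequence degenerates rationally, and $H^i_{\rm mot}(X,\mathbb Z(j))_{\mathbb Q}$ is naturally the Adams eigenspace $K_{2j-i}(X)^{(j)}_{\mathbb Q}$.*
3. *For $n>0$ invertible in $\mathbb F$, naturally $\tau^{\le j}(\mathbb Z(j)^{\rm mot}(X)/n)\simeq\tau^{\le j}R\Gamma_{\rm et}(X,\mu_n^{\otimes j})$.*
4. *If $\mathbb F=\mathbb F_p$ and $r>0$, naturally $\tau^{\le j}(\mathbb Z(j)^{\rm mot}(X)/p^r)\simeq\tau^{\le j}(\mathbb Z_p(j)^{\rm syn}(X)/p^r)$.*
5. *Naturally $\mathbb Z(0)^{\rm mot}(X)\simeq R\Gamma_{\rm cdh}(X,\mathbb Z)$.*
6. *There is a natural map $c_1:R\Gamma_{\rm Nis}(X,\mathbb G_m)[-1]\to\mathbb Z(1)^{\rm mot}(X)$ which is an equivalence in degrees $\le3$.*
7. *The powers of $c_1(\mathcal O(1))$ induce $\bigoplus_{i=0}^r\mathbb Z(j-i)^{\rm mot}(X)[-2i]\simeq\mathbb Z(j)^{\rm mot}(\mathbb P^r_X)$, negative weights being zero.*
8. *$\mathbb Z(j)^{\rm mot}$ sends the blowup square of any regular closed immersion $Y\to X$ to a cartesian square.*
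9. *If $X$ is smooth over a field, then $\mathbb Z(j)^{\rm mot}(X)\simeq z^j(X,\bullet)[-2j]$, and the filtration in (1) is naturally and multiplicatively equivalent to Voevodsky's slice filtration.*

### Previous proofs

Elmanto and Morrow glue filtrations on $KH$ and $TC$ along $L_{\rm cdh}TC$. Their proof needs:

- the cartesian square given by the cyclotomic trace, and the HKR and BMS filtrations;
- a coherent compatibility of Adams operations with the trace;
- the projective bundle formula and smooth comparison for cdh-motivic cohomology, from their work with Bachmann [BEM];
- a second projective bundle formula, for cdh-sheafified syntomic cohomology, using the Cartier smoothness of valuation rings;
- Gabber's presentation lemma, including its version over finite fields.

Bouis [B1, B2] and Bouis–Kundu [BK] extended the theory to mixed characteristic. Bouis's proof of the projective bundle formula bypasses that of [BEM] by means of Selmer $K$-theory, but the construction still rests on the trace.

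Kelly and Saito [KS] proposed a direct definition: left Kan extend from smooth schemes, then sheafify for the pro-cdh topology. They obtained the spectral sequence for finite-dimensional Noetherian schemes. They then used the theorems of [EM] to identify their complexes with those of [EM]. Elmanto and Morrow note that they do not know whether the projective bundle formula can be proved from this definition [EM, §1.6.1].

### What is new

We apply the Kelly–Saito definition to schemes of finite type, extend by filtered colimits, and prove all nine statements directly. No result of [EM], [BEM], [B1], [B2], [BK] or [KS] is used. There are four simplifications.

- Pro-cdh and cdh sheafification agree on nil-invariant sheaves (Lemma 3.2). This elementary fact replaces both the trace and the structure theory of the pro-cdh topos.
- The Adams decomposition is inherited from smooth schemes. A short Frobenius argument shows that the construction commutes with rationalisation (§5).
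- The formula for $\mathbb P^1$ is proved once, on $K$-theory itself, by the same argument for all primes (§6).
- The comparison on smooth schemes is an induction on dimension, with no Gersten injectivity argument (§8).

Several ideas are borrowed. The reduction to valuation rings of rank one, followed by a degree count in a filtration of the zero spectrum, comes from [BEM] and [EM]. The fibre sequence of Proposition 4.2 appears in [EM] and [B1], where it is deduced from the trace construction. Bouis first used it for the projective bundle formula. The comparison with the residue field in weight one is from [EM].

By [KS, Corollary 1.11] and finitariness, our complexes agree with those of [EM]. We do not need this.

## 2. Conventions and quoted results

Write $p=\operatorname{char}\mathbb F$, and omit all statements involving $p$ if $\mathbb F=\mathbb Q$. Let $\mathrm{Sm}\subset\mathrm{Sch}$ be the categories of smooth and of all finite type $\mathbb F$-schemes.

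"Sheaf" means Nisnevich sheaf of spectra unless stated otherwise. Complexes are viewed as spectra, with $H^i=\pi_{-i}$, and an abelian sheaf $\mathcal A$ is identified with $R\Gamma_{\rm Nis}(-,\mathcal A)$. "Degree" always means cohomological degree, while "$a$-connective" means $\pi_i=0$ for $i<a$. A sheaf is $a$-connective if its stalks are.

A presheaf $P$ on Sch is extended to qcqs schemes by $P(\lim X_\alpha)=\operatorname{colim}P(X_\alpha)$. Likewise a presheaf on Sm is extended to limits of smooth schemes along affine maps. As $\mathbb F$ is perfect, these include smooth schemes over any field extension of $\mathbb F$. Put
$$\widetilde P(X)=\operatorname{fib}\big(\infty^*:P(\mathbb P^1_X)\to P(X)\big).$$
This is a direct summand of $P(\mathbb P^1_X)$.

We pass from rational and mod-$\ell$ statements to integral ones by the fibre sequence
$$E\to E_{\mathbb Q}\to\operatorname{colim}_nE/n.\tag{2.1}$$

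### Nisnevich and cdh sheaves

See [CM, §3] and [EHIK, §2 and Theorem A].

**(S1)** These sheaves are closed under colimits of presheaves, and extend to finitary sheaves on qcqs schemes. Their stalks are their values on henselian local rings, respectively henselian valuation rings. Sheafification preserves stalks, and stalks detect equivalences.

**(S2)** If the stalks lie in degrees $\ge a$, so do all values. If the stalks are $a$-connective and $X$ is qcqs of valuative dimension $\dim_vX\le d$, the value on $X$ is $(a-d)$-connective. Valuative dimension is Krull dimension for Noetherian schemes and for valuation rings, and $\dim_v\mathbb P^1_X=\dim_vX+1$.

**(S3)** Suppose a cdh sheaf sends the square $(V,V_{\mathfrak p},V/\mathfrak p,\kappa(\mathfrak p))$ to a cartesian square, for every henselian valuation ring $V$ and prime $\mathfrak p$. Then it does so for every Milnor square. The four rings listed are all henselian valuation rings.

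### $K$-theory and the cotangent complex

An *abstract blowup* $(X',Y)$ of $X$ is a proper map $X'\to X$ which is an isomorphism outside the closed subscheme $Y$. Let $Y_m$ be the infinitesimal neighbourhoods of $Y$, and $Y'_m=Y_m\times_XX'$. Put $\mathbb L^i=R\Gamma(-,\wedge^iL_{-/\mathbb F})$.

**(K1)** $K$ is a finitary sheaf. Multiplication by $\beta=1-[\mathcal O(-1)]$ is an equivalence $K\to\widetilde K$. Also $K$ sends regular blowup squares to cartesian squares [TT, Th, Kh].

**(K2)** For $P=K$ or $\mathbb L^i$ and any abstract blowup in Sch, the maps $\{\pi_aP(X,Y_m)\}_m\to\{\pi_aP(X',Y'_m)\}_m$ of relative groups are pro-isomorphisms [KST, Theorem A], [Mo, Theorem 2.10].

**(K3)** On $\mathbb F$-algebras, $\tau_{\ge0}K$ is left Kan extended from smooth algebras (Bhatt–Lurie; [EHKSY, Example A.0.6]).

**(K4)** Negative $K$-groups of rings are nil-invariant (Bass) and vanish for valuation rings [KM, Theorem 1.3]. Also $K_{-1}$ vanishes for henselian local rings [Dr, Theorem 3.7].

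### Étale and syntomic cohomology

For $j\in\mathbb Z$ put
$$T_n(j)=R\Gamma_{\rm et}(-,\mu_n^{\otimes j})\quad(n\text{ invertible in }\mathbb F),\qquad T_{p^r}(j)=\mathbb Z_p(j)^{\rm syn}/p^r .$$
These are finitary sheaves. Let $\xi:T_n(j-1)[-2]\to\widetilde T_n(j)$ be multiplication by $c_1(\mathcal O(1))$.

**(E1)** For $n$ invertible, $T_n(j)$ is a cdh sheaf by proper base change, and $\xi$ is an equivalence. Its values on a henselian local ring and on the residue field agree.

**(E2)** On Sm, $T_{p^r}(j)=R\Gamma_{\rm et}(-,W_r\Omega^j_{\log})[-j]$, and on algebras it is left Kan extended from smooth ones [BMS, §8], [AMMN, §5]. This may be taken as its definition. On Sm, $\xi$ is an equivalence, and Hodge cohomology sends blowups in smooth centres to cartesian squares [Gr].

### Classical motivic cohomology

Let $F^\star$ be the filtration of $K|_{\rm Sm}$ given by the slice filtration of $KGL$. Put $\mathbb Z(j)=\operatorname{gr}^jF[-2j]$.

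**(M1)** $F^\star$ is an $E_\infty$-algebra in filtered sheaves, $F^j=K$ for $j\le0$, and $F^j$ is $j$-connective. We have $\mathbb Z(0)=\mathbb Z$ and $\mathbb Z(1)=\mathbb G_m[-1]$. The extension of $F^\star$ to smooth schemes over a field $k\supseteq\mathbb F$ is the slice filtration over $k$, and there $\mathbb Z(j)(X)\simeq z^j(X,\bullet)[-2j]$. See [Le] and [BH, §13.4, Appendix B].

**(M2)** Bott periodicity: $\beta$ lifts to $\pi_0\widetilde F^1(\mathbb F)$ and gives equivalences $F^{j-1}\to\widetilde F^j$. On graded pieces it is multiplication by $c_1(\mathcal O(1))$, again written $\xi$.

**(M3)** The Chern character identifies the tower $F^\star_{\mathbb Q}$ with $\bigoplus_{i\ge\star}\mathbb Q(i)[2i]$. Up to homotopy, it identifies $\beta$ with the sum of the maps $\xi$, and the Adams operation $\psi^m$ with the sum of the scalars $m^i$ [Ri, §§5.3, 6.2], [CD, §§14, 16.1].

**(M4)** For $n$ invertible or a power of $p$, the cycle map identifies $\mathbb Z(j)/n$ with the sheaf truncation $\tau^{\le j}T_n(j)|_{\rm Sm}$, compatibly with $\xi$ up to homotopy. These are the theorems of Rost–Voevodsky [Vo] and Geisser–Levine [GL]. In particular $\mathbb Z(j)/p^r=W_r\Omega^j_{\log}[-j]$.

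## 3. The construction

The *pro-cdh topology* on Sch [KS] is generated by Nisnevich covers and the families $\{X'\to X\}\cup\{Y_m\to X\}_m$ attached to abstract blowups. Let $L$ be its sheafification functor. The cdh topology is finer, so cdh sheaves are pro-cdh sheaves.

The first lemma is the formal half of [KS, Theorem 1.2].

**Lemma 3.1.** *$K$, $K_{\mathbb Q}$ and $\mathbb L^i$ are pro-cdh sheaves.*

*Proof.* Let $P$ be one of these, extended by limits to presheaves of spaces. For an abstract blowup, consider the map of presheaves
$$u:\ X'\sqcup_{\operatorname{colim}Y'_m}\operatorname{colim}Y_m\longrightarrow X .$$
By (K2), $P$ inverts $u$. Abstract blowups are stable under base change, so $P$ inverts every base change of $u$. Hence it inverts the map to $X$ from each term of the Čech nerve of $u$, and therefore the map from the colimit of this nerve. That colimit is the sieve generated by $X'$ and the $Y_m$. Descent for a pullback-stable collection of generating sieves implies the sheaf condition [Ho, Corollary C.2]. ∎

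**Lemma 3.2.** *Let $N$ be a sheaf on Sch with $N(A)\simeq N(A_{\rm red})$ for all henselian local $A$. Then $LN\simeq L_{\rm cdh}N$.*

*Proof.* For a presheaf $P$ put $\rho P(T)=P(T_{\rm red})$. The map $P\to\rho P$ is an equivalence for cdh sheaves, and also for $N$, by checking on stalks. It suffices to show that $\rho$ sends cdh-local equivalences to pro-cdh-local equivalences. Indeed, $N\to L_{\rm cdh}N$ is then a pro-cdh-local equivalence to a pro-cdh sheaf.

The functor $\rho$ preserves colimits and commutes with $\Sigma^\infty_+$. So we need only treat the inclusion $U\subset X$ of a generating cdh sieve. Then $\rho U\to\rho X$ is a monomorphism, and we must show it is locally surjective. This amounts to the following. Given $T\in\mathrm{Sch}$ and a generating cdh cover of $T_{\rm red}$, find a pro-cdh cover of $T$ whose reduction refines it.

Nisnevich covers lift from $T_{\rm red}$ to $T$. Let $(S',Y)$ be an abstract blowup of $T_{\rm red}$. By [RG, I.5.7.12], $S'$ is dominated by a blowup $\mathrm{Bl}_ZT_{\rm red}$ with $Z$ supported in $Y$. Take the pro-cdh cover attached to $(\mathrm{Bl}_ZT,Z)$. Each $(Z_m)_{\rm red}$ lies in $Y$. The exceptional divisor remains an effective Cartier divisor on $(\mathrm{Bl}_ZT)_{\rm red}$, so that scheme maps to $\mathrm{Bl}_ZT_{\rm red}$. ∎

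Let $\lambda$ be the left adjoint of restriction from sheaves on Sch to sheaves on Sm. It is left Kan extension followed by Nisnevich sheafification, and $(\lambda P)|_{\rm Sm}=P$. If $P$ is the sheafification of a presheaf $P_0$ on smooth affine schemes, and $A$ is henselian local, then
$$\lambda P(A)=\operatorname*{colim}_{R\to A,\ R\text{ smooth}}P_0(R).\tag{3.1}$$
Indeed, both sides preserve colimits in $P_0$ and agree on representables. In particular $\lambda$ preserves connectivity.

Call a sheaf on Sch *rigid* if $P(A)\simeq P(\kappa)$ for every henselian local $A$ with residue field $\kappa$. For a sheaf on Sm, require this only for ind-smooth $A$. Rigid sheaves on Sch satisfy the hypothesis of Lemma 3.2.

**Lemma 3.3.** *If a sheaf $P$ on Sm is rigid and $a$-connective for some $a$, then $\lambda P$ is rigid.*

*Proof.* For henselian local $A$ put $H(A)=\operatorname{fib}(\lambda P(A)\to\lambda P(\kappa))$. Choose a surjection $B\to A$, where $B$ is the henselisation at a prime of a polynomial algebra, possibly in infinitely many variables. Then $H(B)=0$.

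The rings $B^m=B\times_A\dots\times_AB$ ($m+1$ factors) are henselian local with residue field $\kappa$. For smooth $R$, the map $\operatorname{Hom}(R,B)\to\operatorname{Hom}(R,A)$ is onto by Hensel's lemma, and its Čech nerve is $\operatorname{Hom}(R,B^\bullet)$. Thus $\lambda P(A)=|\lambda P(B^\bullet)|$ for representable $P$, and so for all $P$. Hence $H(A)=|H(B^\bullet)|$.

If $H$ is $b$-connective on all henselian local rings, then $\pi_bH(A)$ is a quotient of $\pi_bH(B)=0$. Induction starting at $b=a-1$ gives $H=0$. ∎

Put $\Lambda=L\lambda$. This is left adjoint to restriction from pro-cdh sheaves to sheaves on Sm. It is symmetric monoidal, because $\mathrm{Sm}\subset\mathrm{Sch}$ preserves finite products.

**Definition 3.4.** Put $M^\star=\Lambda F^\star$ and $\mathbb Z(j)^{\rm mot}=\Lambda\mathbb Z(j)=\operatorname{gr}^jM[-2j]$. Extend these from Sch to qcqs schemes by filtered colimits.

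Thus $M^\star$ is an $\mathbb N$-indexed filtered $E_\infty$-algebra of finitary Nisnevich sheaves. Its graded pieces are modules over $\Lambda\mathbb Z$, so they take values in $D(\mathbb Z)$. Lemma 3.2 gives $\Lambda\mathbb Z=L_{\rm cdh}\mathbb Z$, which is **(5)**.

For any $P$, the map $\lambda P\to\Lambda P$ is a cdh-local equivalence, so it is an equivalence on henselian valuation rings. For a field $k$, all Nisnevich local rings of $\mathbb P^1_k$ are such rings. Therefore
$$P(k)\simeq\Lambda P(k),\qquad P(\mathbb P^1_k)\simeq\Lambda P(\mathbb P^1_k).\tag{3.2}$$

**Proposition 3.5** (cf. [KS, Theorem 1.8]). *$M^0\simeq K$ as $E_\infty$-algebras, and $\Lambda(F^0_{\mathbb Q})\simeq K_{\mathbb Q}$. The cofibre $N$ of $\lambda F^0\to K$ takes values in degrees $\ge2$.*

*Proof.* By (3.1) and (K3), $N(A)=\tau_{<0}K(A)$ for henselian local $A$. By (K4) this lies in degrees $\ge 2$, is nil-invariant, and vanishes for valuation rings. So $LN=L_{\rm cdh}N=0$, and likewise $L(N_{\mathbb Q})=0$. Now use Lemma 3.1. ∎

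This proves **(1)** apart from completeness and convergence.

## 4. Finite coefficients

In this section $n$ is invertible in $\mathbb F$ or is a power of $p$.

**Lemma 4.1.** *$T_n(j)$ is a pro-cdh sheaf and sends regular blowup squares to cartesian squares. The map $\xi:T_n(j-1)[-2]\to\widetilde T_n(j)$ is an equivalence.*

*Proof.* These facts are standard; compare [BL, §9]. By (E1) and dévissage we may take $n=p$. By (E2), $T_p(j)=\lambda(T_p(j)|_{\rm Sm})$, and similarly $\mathbb L^i=\lambda\Omega^i$. On Sm,
$$T_p(j)[j]=\operatorname{fib}\big(1-C^{-1}:\Omega^j\to\Omega^j/B\Omega^j\big).\tag{4.1}$$
There are exact sequences $0\to Z\Omega^i\to\Omega^i\to B\Omega^{i+1}\to0$ and, by Cartier, $0\to B\Omega^i\to Z\Omega^i\to\Omega^i\to0$. Induction on $i$ shows that $T_p(j)$ lies in the thick subcategory generated by the $\mathbb L^i$. So it is a pro-cdh sheaf.

The Künneth formula gives $\widetilde{\mathbb L^i}=\mathbb L^{i-1}[-1]$. Hence the source and target of $\xi$ are both $\lambda$ of their restrictions to Sm, where $\xi$ is an equivalence.

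Finally, a regular blowup square is locally a Tor-independent pullback, along some $X\to\mathbb A^r$ with $X$ affine, of the blowup square of the origin. Let $S$ be a corner of the latter square. Then $\mathbb L^i(X\times_{\mathbb A^r}S)$ has a finite filtration, natural in $S$, with quotients
$$R\Gamma(S,\Omega^a)\otimes_{\mathcal O(\mathbb A^r)}\wedge^{i-a}L_{X/\mathbb A^r}.$$
This reduces the blowup formula to the smooth case in (E2). ∎

**Proposition 4.2.** *For all $j\in\mathbb Z$ there is a rigid sheaf $G^\circ_n(j)$, with values in degrees $\ge j+1$, and a map between the fibre sequences*
$$\lambda\mathbb Z(j)/n\to T_n(j)\to G_n^\circ(j)\qquad\text{and}\qquad\mathbb Z(j)^{\rm mot}/n\to T_n(j)\to G_n(j),$$
*where $G_n(j)=L_{\rm cdh}G^\circ_n(j)$.*

*Proof.* Define $G^\circ_n(j)$ by the first sequence, whose first map is adjoint to the cycle map. On fields it lies in degrees $\ge j+1$ by (M4). It suffices to prove that it is rigid. The degree bound then holds on all stalks, and applying $L$ gives the second sequence, by Lemmas 3.2 and 4.1.

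For $n$ invertible, $T_n(j)$ is rigid. So is $\mathbb Z(j)/n$ by (M4), and so is $\lambda\mathbb Z(j)/n$ by Lemma 3.3.

For $n=p^r$, the sheaf $G^\circ_n(j)$ is $\lambda$ applied to the cofibre of $\mathbb Z(j)/n\to L_{\rm et}(\mathbb Z(j)/n)$ on Sm. By dévissage take $r=1$. By (4.1) and Lemma 3.3, we must show that
$$\operatorname{coker}(1-C^{-1}:\Omega^j_A\to\Omega^j_A/d\Omega^{j-1}_A)$$
is unchanged on passing from a henselian local ring $(A,\mathfrak m)$ to $\kappa$.

We recall the argument from [CMM]. Both terms surject onto their analogues for $\kappa$. For the second term, the kernel is additively generated by forms $a\omega$ with $a\in\mathfrak m$ and $\omega=d\log u_1\wedge\dots\wedge d\log u_j$. Hensel's lemma gives $b$ with $b-b^p=a$, and then $a\omega=(1-C^{-1})(b\omega)$. ∎

As $G_n(j)$ takes values in degrees $\ge j+1$, this proves **(3)** and **(4)**.

Next we bound the filtration itself. Call a sheaf $P$ on Sm *logarithmic* if each homotopy sheaf $\pi_iP$ is a finite iterated extension of copies of $\Omega^i_{\log}$. In particular $\pi_iP=0$ for $i<0$.

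**Lemma 4.3.** *Let $P$ be logarithmic and $a$-connective. If $\dim_vX\le d$, then $\Lambda P(X)$ is $(a-d-2)$-connective. Moreover $(\Lambda P)_{\mathbb Q}=0$.*

*Proof.* Put $P_m=\tau_{<m}P$ and $P'=\lim_mL_{\rm et}P_m$. Each $L_{\rm et}P_m$ is a finite iterated extension of the sheaves $T_p(i)[2i]|_{\rm Sm}$ with $a\le i<m$. So $\lambda L_{\rm et}P_m$ is a pro-cdh sheaf, and $L_{\rm et}P_m/P_m$ is rigid.

On a smooth affine scheme, $T_p(i)[2i]$ has only $\pi_i$ and $\pi_{i-1}$, by (4.1). Hence $P'$ is $(a-1)$-connective, and $P'\to L_{\rm et}P_m$ has $(m-1)$-connective fibre. Letting $m\to\infty$, we find that $P'/P$ is rigid. We also find by (S2) that $\lambda P'=\lim_m\lambda L_{\rm et}P_m$ on Sch, so $\lambda P'$ is a pro-cdh sheaf. Lemmas 3.2 and 3.3 now give
$$\Lambda P=\operatorname{fib}\big(\lambda P'\to L_{\rm cdh}\lambda(P'/P)\big).$$
By (S2), both terms are $(a-1-d)$-connective on $X$. This proves the bound.

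Finally, $\Lambda P_m$ is killed by a power of $p$. For $X\in\mathrm{Sch}$, the connectivity of $\Lambda(\tau_{\ge m}P)(X)$ tends to infinity with $m$. So the homotopy groups of $\Lambda P(X)$ are torsion. ∎

**Corollary 4.4.** *If $\dim_vX\le d$, then $M^j(X)/\ell$ is $(j-d-2)$-connective for every prime $\ell$ and every $j\ge0$.*

*Proof.* By (M1) and (M4), $F^j/p$ is logarithmic, so Lemma 4.3 applies. For $\ell\ne p$, the sheaf $F^j/\ell$ is rigid, because its graded pieces are rigid and $F^i$ is $i$-connective. So $M^j/\ell=L_{\rm cdh}\lambda F^j/\ell$, and (S2) applies. ∎

## 5. Rational coefficients and convergence

Pro-cdh covers are infinite, so it is not formal that $\Lambda$ commutes with objectwise rationalisation.

**Proposition 5.1.** *The map $M^j_{\mathbb Q}\to\Lambda(F^j_{\mathbb Q})$ is an equivalence for all $j\ge 0$.*

*Proof.* Its cofibre is $\Lambda(\operatorname{colim}_nF^j/n)_{\mathbb Q}$. The prime-to-$p$ part of this colimit (all of it if $\mathbb F=\mathbb Q$) is rigid and connective. On that part $\Lambda$ agrees with $L_{\rm cdh}\lambda$, which commutes with rationalisation by (S1). So it contributes zero.

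It remains to show that $Q^j=\Lambda(F^j/p^\infty)_{\mathbb Q}$ vanishes. Proposition 3.5 gives $Q^0=0$.

By (M4), $\operatorname{gr}^iF/p^\infty=\nu_i[i]$, where $\nu_i$ is a $p$-divisible, $p$-power torsion abelian sheaf whose $p^r$-torsion is $W_r\Omega^i_{\log}$. The homotopy sheaves of $F^j/p^\infty$ are the $\nu_i$ with $i\ge j$. Absolute Frobenius gives a natural endomorphism $\phi$ of every sheaf on Sm, and it acts on $\nu_i$ as $p^i$.

Suppose $Q^j=0$. Then $Q^{j+1}\simeq\Lambda(\nu_j[j-1])_{\mathbb Q}$ compatibly with $\phi$, so $\phi-p^j$ is zero on $Q^{j+1}$.

On the other hand, for $i>j$ the map $\phi-p^j=p^j(p^{i-j}-1)$ is surjective on $\nu_i$, with kernel $W_j\Omega^i_{\log}$. So the fibre of $\phi-p^j$ on $F^{j+1}/p^\infty$ is logarithmic. By Lemma 4.3, $\phi-p^j$ is invertible on $Q^{j+1}$. Hence $Q^{j+1}=0$. ∎

Applying $\Lambda$ to (M3) now gives compatible splittings
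$$K_{\mathbb Q}\simeq M^j_{\mathbb Q}\oplus\bigoplus_{i<j}\mathbb Q(i)^{\rm mot}[2i].\tag{5.1}$$
They have two consequences.

**(R1)** The map $\beta:M^{j-1}_{\mathbb Q}\to\widetilde M^j_{\mathbb Q}$ is a retract of $\beta:K_{\mathbb Q}\to\widetilde K_{\mathbb Q}$, so it is an equivalence.

**(R2)** The cofibres of $\lambda F^j_{\mathbb Q}\to M^j_{\mathbb Q}$ and $\lambda\mathbb Q(j)[2j]\to\mathbb Q(j)^{\rm mot}[2j]$ are retracts of the sheaf $N_{\mathbb Q}$ of Proposition 3.5. So they take values in degrees $\ge2$.

**Proposition 5.2.** *If $\dim_vX\le d<j$, then $M^j(X)$ is $(j-d-3)$-connective.*

*Proof.* By Corollary 4.4 and (2.1), it suffices to show $\pi_aM^j_{\mathbb Q}(X)=0$ for $a<j-d$. For $0\le a<j-d$ this follows from (R2), since $\lambda F^j(X)$ is $(j-d)$-connective.

For $a<0$ we use Bass's delooping argument, by descending induction on $a$, for all triples $(X,d,j)$ at once. Let $x\in\pi_aM^j_{\mathbb Q}(X)$. Since $\pi_0F^1(\mathbb A^1)=\pi_0F^1(\mathbb F)=0$, the class $\beta x$ vanishes on both standard charts of $\mathbb P^1_X$. By Mayer–Vietoris it comes from $\pi_{a+1}M^{j+1}_{\mathbb Q}(\mathbb G_m\times X)$. This group is zero by induction, as $d+1<j+1$. So $\beta x=0$, and $x=0$ by (R1). ∎

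Thus the connectivity of $M^j(X)$ tends to infinity with $j$. The filtration is therefore complete and the spectral sequence converges strongly. This finishes **(1)**.

The splittings (5.1) give rational degeneration. Together with Proposition 5.2 they give
$$K_{\mathbb Q}\simeq\bigoplus_{j\ge0}\mathbb Q(j)^{\rm mot}[2j]$$
on Sch, and hence on all qcqs schemes. Since $K_{\mathbb Q}=\Lambda(F^0_{\mathbb Q})$, adjunction shows that the classical $\psi^m$ on Sm has a unique extension to a natural endomorphism of $K_{\mathbb Q}$, namely $\Lambda\psi^m$. So this is the Adams operation, however it is constructed. By (M3) it acts on the $j$-th summand as $m^j$. This proves **(2)**.

## 6. The projective line

**Theorem 6.1.** *The maps $\beta:M^{j-1}\to\widetilde M^j$ and $\xi:\mathbb Z(j-1)^{\rm mot}[-2]\to\widetilde{\mathbb Z(j)^{\rm mot}}$ are equivalences for all $j\ge0$.*

*Proof.* Let $C^j$ and $C(j)$ be their cofibres, so that there are fibre sequences
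$$C^{j+1}\to C^j\to C(j)[2j].$$
We have $C^0=0$ by (K1), and $C^j_{\mathbb Q}=0$ by (R1). It therefore suffices to show that $C(j)/\ell=0$ for each prime $\ell$. Note that all $C^j$ vanish on fields, by (3.2) and (M2).

Drop $\ell$ from the notation of Proposition 4.2. The maps $\mathbb Z(j)^{\rm mot}/\ell\to T(j)$ commute with $\xi$ up to homotopy. Indeed, by adjunction this can be checked on Sm, where it is (M4). Fix such a homotopy and pass to cofibres. Since $\xi$ is an equivalence for $T$, we obtain
$$(C(j)/\ell)[1]\simeq\operatorname{cofib}\big(\xi:G(j-1)[-2]\to\widetilde G(j)\big).\tag{6.1}$$
In particular $C(j)/\ell$ is a cdh sheaf, and the map $\xi$ in (6.1) is an equivalence on fields. For a henselian valuation ring $V$ with residue field $\kappa$, rigidity gives
$$G(j)(V)=G^\circ(j)(V)\simeq G^\circ(j)(\kappa)=G(j)(\kappa).\tag{6.2}$$

*Step 1: $\widetilde G(j)$ takes values in degrees $\ge j+2$.*

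On fields this holds because $\widetilde G(j)\simeq G(j-1)[-2]$ there. In general we must show that any $s\in H^{j+1}(\widetilde G(j)(X))$, with $X\in\mathrm{Sch}$, is zero.

As $G(j)$ lies in degrees $\ge j+1$, the presheaf $H^{j+1}G(j)$ is a cdh sheaf of abelian groups. So it suffices to show that $s$ vanishes along every map $\operatorname{Spec}V\to\mathbb P^1_X$ from a henselian valuation ring. By (6.2) we may replace $V$ by $\kappa$. The map then factors through $\mathbb P^1_\kappa\to\mathbb P^1_X$, and $s$ vanishes on $\mathbb P^1_\kappa$ by the case of fields.

*Step 2: for a henselian valuation ring $V$, the complex $C(j)(V)/\ell$ lies in degrees $\ge j+3$.*

The composite
$$G(j-1)(V)[-2]\xrightarrow{\ \xi\ }\widetilde G(j)(V)\to\widetilde G(j)(\kappa)$$
is an equivalence, by (6.2) and the case of fields. So the cofibre of the first map is a direct summand of $\widetilde G(j)(V)$. Now apply Step 1 and (6.1).

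*Step 3: if $V$ has rank at most one, then $C^j(V)/\ell=0$ for all $j$.*

This holds for $j=0$. If it holds for $j$, then
$$(C(j)(V)/\ell)[2j]\simeq(C^{j+1}(V)/\ell)[1].$$
By Step 2, the left side has $\pi_a=0$ for $a>j-3$. Since $\dim_v V\le1$ and $\dim_v\mathbb P^1_V\le2$, Corollary 4.4 shows that $M^j(V)/\ell$ and $\widetilde M^{j+1}(V)/\ell$ are $(j-3)$-connective. So the right side is $(j-2)$-connective. Hence both sides vanish.

*Step 4: the general case.*

By (6.2), $G(j)$ inverts both $V\to V/\mathfrak p$ and $V_{\mathfrak p}\to\kappa(\mathfrak p)$. So it satisfies Milnor excision, by (S3). Milnor squares remain Milnor squares after tensoring with $\mathbb F[t]$ or $\mathbb F[t^{\pm1}]$. Hence $\widetilde G(j)$ satisfies Milnor excision, and by (6.1) so does $C(j)/\ell$.

If $V$ has finite rank at least two, choose a nonzero, non-maximal prime $\mathfrak p$. Then $V_{\mathfrak p}$, $V/\mathfrak p$ and $\kappa(\mathfrak p)$ have smaller rank. By Step 3 and induction, $C(j)/\ell$ vanishes on henselian valuation rings of finite rank.

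Every henselian valuation ring $V$ is the filtered colimit of the finite rank rings $(V\cap k)^h$, where $k$ runs over the finitely generated subfields of $\operatorname{Frac}V$. So the cdh sheaf $C(j)/\ell$ has zero stalks. ∎

## 7. Weight one, blowups and projective spaces

**Proof of (6).** We have $\lambda\mathbb G_m=\mathbb G_m$. Indeed, the colimit (3.1) for the presheaf $R\mapsto R^\times$ is sifted, so it can be computed on underlying spaces, where $\mathbb G_m$ is represented by a smooth scheme. Define $c_1$ to be the map $\lambda\mathbb Z(1)\to\Lambda\mathbb Z(1)$, and let $D$ be its cofibre. By (S2) it suffices to show that $D(A)$ lies in degrees $\ge4$ for henselian local $A$.

Rationally this is (R2). Modulo a prime $\ell$, Proposition 4.2 gives
$$(D(A)/\ell)[1]\simeq\operatorname{cofib}\big(G^\circ_\ell(1)(A)\to G_\ell(1)(A)\big).$$
By rigidity, restriction to the residue field is a retraction of this map. The cofibre is thus a summand of $G_\ell(1)(A)$, and lies in degrees $\ge2$. So $D(A)/\ell$ lies in degrees $\ge3$, and (2.1) gives the claim. ∎

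**Proof of (8).** It suffices to check this rationally and modulo each prime $\ell$. Rationally, $\mathbb Z(j)^{\rm mot}[2j]$ is a summand of $K$, so (K1) applies. Modulo $\ell$, it holds for $T_\ell(j)$ by Lemma 4.1, and for $G_\ell(j)$ by cdh descent. ∎

**Proof of (7).** We use the standard induction on $r$; compare [AI, Lemma 3.3.5]. The case $r=0$ is trivial. Write $H(X)=\bigoplus_{i,j}H^i_{\rm mot}(X,\mathbb Z(j))$.

Let $b:B\to\mathbb P^r_X$ be the blowup of the section $o=[1:0:\dots:0]$, with exceptional divisor $E$. Projection from $o$ gives a Zariski-locally trivial $\mathbb P^1$-bundle $q:B\to\mathbb P^{r-1}_X$ with section $E$. Put $x=c_1(b^*\mathcal O(1))$ and $y=c_1(q^*\mathcal O(1))$.

By Theorem 6.1 and Mayer–Vietoris, $H(B)$ is free over $H(\mathbb P^{r-1}_X)$ on $1,x$. As $x|_E=0$, induction shows that the kernel of $H(B)\to H(E)$ is free over $H(X)$ on the classes $xy^i$, $0\le i<r$. This restriction map and $o^*:H(\mathbb P^r_X)\to H(X)$ are both split surjective. By (8), $b^*$ identifies their kernels.

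Finally, $x-y=c_1(\mathcal O(E))$ vanishes off $E$, and $x$ vanishes off the preimage of the hyperplane $t_0=0$. These two open sets cover $B$, so $x(x-y)=0$. Hence $xy^i=x^{i+1}$, and $H(\mathbb P^r_X)$ is free on the powers $c_1(\mathcal O(1))^i$, $0\le i\le r$. ∎

## 8. Smooth schemes

By (M1) and finitariness, **(9)** follows from the next statement.

**Theorem 8.1.** *The unit $F^\star\to M^\star|_{\rm Sm}$, which is a map of filtered $E_\infty$-algebras, is an equivalence.*

*Proof.* Let $D^\star$ be its cofibre. By (M2) and Theorem 6.1,
$$D^j(\mathbb P^1_Y)\simeq D^j(Y)\oplus D^{j-1}(Y)\tag{8.1}$$
for $Y$ smooth over a field. We prove by induction on $d$ that all $D^j$ vanish on every $d$-dimensional ring $A=\mathcal O^h_{X,x}$ with $X\in\mathrm{Sm}$. The case $d=0$ is (3.2).

Let $d\ge1$ and let $k$ be the residue field of $A$. Then
$$A\cong\mathcal O^h_{\mathbb A^d_k,0}.$$
To see this, lift a separating transcendence basis $s_1,\dots,s_e$ of $k/\mathbb F$ to $\mathcal O_{X,x}$, and add a regular system of parameters. This defines a map to $\mathbb A^{e+d}$ which is étale at $x$. It exhibits $A$ as the finite étale local extension, with residue field $k$, of the henselisation of $\mathbb A^d_{\mathbb F(s_1,\dots,s_e)}$ at the origin.

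Put $Y=\mathbb A^{d-1}_k$ and $Z=\mathbb P^1_Y$. Since $k$ is the function field of a smooth $\mathbb F$-scheme, the Nisnevich local rings of $Y$ and $Z$ are henselian local rings of objects of Sm. By induction $D^j(Y)=0$ for all $j$. So $D^j(Z)=0$ by (8.1).

Let $\mathcal A$ be a homotopy sheaf of $D^j$ on the small Nisnevich site of $Z$. By induction, its stalks at non-closed points are zero. A section with zero germ at a point has zero germ throughout a dense open subset of the closure of that point. Hence every section has only finitely many nonzero germs, and
$$\mathcal A=\bigoplus_{z\text{ closed}}i_{z*}i_z^*\mathcal A .$$
Such a sheaf has no higher Nisnevich cohomology. The descent spectral sequence therefore gives
$$0=\pi_aD^j(Z)=\bigoplus_{z\text{ closed}}\pi_aD^j(\mathcal O^h_{Z,z}).$$
One of the summands is $\pi_aD^j(A)$, which is therefore zero. ∎

This completes the proof of the Main Theorem.
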